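\documentclass[a4paper,oneside,12pt]{amsart}
\usepackage[left=3cm,right=3cm]{geometry}
\usepackage{amssymb,enumitem}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\I}{\mathbf I}
\newcommand{\M}{\mathbf M}
\newcommand{\Hm}{\mathcal H}
\newcommand{\bb}{\mathfrak b}
\newcommand{\res}{\mathbin{\llcorner}}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\set}{set}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\Top}{Top}
\newtheorem{Main}{Theorem}
\renewcommand{\theMain}{\Alph{Main}}
\newtheorem*{Zero}{Theorem 0}
\newtheorem*{Question}{Question}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Claim}{Claim}

\title[Stokes' Theorem on mass minimizing currents]{Stokes' Theorem and density bounds for mass minimizing currents with arbitrary boundary}
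\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that W.~F. Pfeffer's generalized Divergence Theorem holds, with unchanged hypotheses, on every mass minimizing integral current $T$ in Euclidean space. The dimension $m$, the codimension and the boundary are arbitrary. The proof rests on a density estimate valid up to the boundary: the set where some density ratio of $T$ exceeds $t\ge2$ has $m-1$ dimensional Hausdorff content at most $Ct^{-1}\log t\,\M(\partial T)$. We also show that the density exists and is finite $\Hm^{m-1}$ almost everywhere, and that every compact $\Hm^{m-1}$ null set can be cut out of $T$ at an arbitrarily small cost in boundary mass.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}

Solutions of the Plateau problem have singularities, and so do the calibrations used to study them. One therefore needs to integrate by parts when neither the domain nor the form is smooth. For an integral current $T\in\I_m(\R^n)$ and a form $\omega$ of degree $m-1$, Stokes' Theorem is the identity
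\begin{equation}\label{eq:stokes}
\int\langle d\omega,\vec T\rangle\,d\|T\|=\int\langle\omega,\overrightarrow{\partial T}\rangle\,d\|\partial T\|.
\end{equation}
For smooth $\omega$ this is the definition of $\partial T$. For rough forms, the model result concerns the case $m=n$. Say that $\omega$ is \emph{pointwise Lipschitz} at $x$ if $|\omega(y)-\omega(x)|=O(|y-x|)$ as $y\to x$ in $\spt T$. Let $\set_m\|T\|$ be the set of points where $\|T\|$ has positive upper $m$ dimensional density.

\begin{Zero}[Pfeffer \cite{Pf}, as formulated in \cite{Ju}]
Let $T\in\I_m(\R^m)$ and let $\omega$ be a form of degree $m-1$ on $\spt T$. Assume that
\begin{enumerate}[label=(\roman*)]
\item $\omega$ is bounded, and is continuous at $\Hm^{m-1}$ almost every point of $\set_m\|T\|$;
\item $\omega$ is pointwise Lipschitz at every point of $\set_m\|T\|$ outside a set of $\sigma$-finite $\Hm^{m-1}$ measure;
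\item $\langle d\omega,\vec T\rangle$ is $\|T\|$ integrable.
\end{enumerate}
Then \eqref{eq:stokes} holds.
\end{Zero}

A. Julia \cite{Ju} took up the case $m<n$. He proved \eqref{eq:stokes} for currents that have $C^1$ charts outside a suitably small set. In his theorem the discontinuities of $\omega$ must form a \emph{strongly disposable} set, that is, a set with neighbourhoods $U$ for which $\M(T\res U)+\M(\partial(T\res U))$ is arbitrarily small. He also showed that some hypothesis on $T$ is necessary: the statement of Theorem~0 fails on a surface in $\R^3$ with a single singular point. Among mass minimizers, his theorem covers hypersurfaces with $C^{1,\alpha}$ boundary, through regularity estimates which, as he points out, do not extend to higher codimension. This leaves the following problem.

\begin{Question}
Does Theorem 0 hold on every solution of the Plateau problem?
\end{Question}

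We show that it does. We call $T\in\I_m(\R^n)$ \emph{mass minimizing} if $\M(T)\le\M(T')$ for every integral current $T'$ with $\partial T'=\partial T$. We assume $2\le m\le n$; for $m=1$ see \cite{Ju1}. The derivative in \eqref{eq:stokes} is the approximate tangential one.

\begin{Main}\label{thm:A}
Let $T\in\I_m(\R^n)$ be mass minimizing, and let $\omega:\spt T\to\Lambda^{m-1}\R^n$ satisfy conditions (i)--(iii) of Theorem 0. Then \eqref{eq:stokes} holds.
\end{Main}

Every current in $\I_m(\R^m)$ is mass minimizing, so Theorem \ref{thm:A} contains Theorem 0. It also applies to all calibrated integral currents, for instance to complex and special Lagrangian ones.

The difficulty is to control the density ratios
\[
\Theta(x,r)=\frac{\|T\|(B(x,r))}{\alpha_mr^m},
\]
where $\alpha_m$ is the volume of the unit ball of $\R^m$. They are locally bounded in the interior and near a smooth boundary \cite{Al,Bo}. A general boundary, however, can have a whole ball of $\R^n$ as its support, and then there are no interior points at all. The monotonicity formula bounds $\Theta$ by the $m-1$ dimensional Riesz transform of a finite measure. It follows that the density is finite outside a set of dimension $m-1$; see \cite{DM}, and see \cite{Me} for lower bounds. It does not follow that this set is $\Hm^{m-1}$ null, because such a transform can be unbounded at almost every point of a purely unrectifiable set of positive $\Hm^{m-1}$ measure. Our main geometric result reaches this endpoint.

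\begin{Main}\label{thm:B}
Let $T\in\I_m(\R^n)$ be mass minimizing. For $t\ge2$,
\begin{equation}\label{eq:weak}
\Hm^{m-1}_\infty\Big(\Big\{x:\ \sup_{r>0}\Theta(x,r)>t\Big\}\Big)\le C(n)\,\frac{\log t}{t}\,\M(\partial T).
\end{equation}
Moreover, $\lim_{r\to0}\Theta(x,r)$ exists and is finite for $\Hm^{m-1}$ almost every $x\in\R^n$.
\end{Main}

When $m=n$, these statements belong to the fine theory of $BV$ functions \cite[4.5.9]{Fe}, and \eqref{eq:weak} holds without the logarithm. That theory uses the decomposition of a function into level sets, which is not available here. To our knowledge, even the finiteness of the density $\Hm^{m-1}$ almost everywhere is new, already for surfaces in $\R^3$.

The size of the exceptional set is optimal. Indeed, cover a bounded $\Hm^{m-1}$ null subset of $\R^m$ infinitely often by open balls with $\sum\rho_i^{m-1}<\infty$; the sum of these balls is an integral current with infinite density on the set. Multiples of a disk show that the factor $1/t$ in \eqref{eq:weak} cannot be improved. We do not know whether the logarithm can be removed.

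Because of the logarithm, \eqref{eq:weak} alone does not allow us to cut out the points of infinite density. A weighted form of the same estimate does, and gives the next result.

\begin{Main}\label{thm:C}
If $T\in\I_m(\R^n)$ is mass minimizing, then every compact $\Hm^{m-1}$ null set is strongly disposable in $T$.
\end{Main}

Here is the idea of the proof. At each scale we replace $\partial T$ by an almost minimal cycle, which ignores the smaller features of $\partial T$. Away from this cycle, comparison with cones shows that $\Theta$ is monotone up to a summable error. Near it we use the first variation along a Riesz transform, which is well behaved as long as the cycle follows a Lipschitz graph. When it stops doing so, we reset the vector field to zero. We pay for the reset with a deformation of small but finite size; this is a step that needs minimality and not only stationarity. The total cost of the resets is $C\log t\,\M(\partial T)$.

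Several ingredients are adapted from earlier work. Almost minimal replacements of cycles appear in \cite{AK}, and R. Young \cite{Yo} used them to split cycles modulo an integer into uniformly rectifiable pieces. Our stopping time arguments are in the spirit of \cite{DS}. Lemma \ref{lem:graph} is a version of Lipschitz approximation through the $BV$ estimate for slices \cite{JS,AK,DLS}, and Lemma \ref{lem:spread} uses a random deformation as in \cite{FF}. The resetting is modelled on a construction of J. Bourgain and H. Brezis \cite{BB}. For a Stokes' Theorem on metric currents in terms of a non-absolutely convergent integral, see \cite{KM}. We use no regularity theory for $T$.

\subsection*{Summary of the paper}
Section \ref{sec:prelim} collects the results we quote and two consequences of minimality. Section \ref{sec:cycles} studies a single almost minimal cycle. Section \ref{sec:main} proves the main estimate, Proposition \ref{prop:main}. We deduce Theorems \ref{thm:B} and \ref{thm:C} in Section \ref{sec:density}, and Theorem \ref{thm:A} in Section \ref{sec:stokes}.

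\section{Preliminaries}\label{sec:prelim}

We follow \cite{Fe} for currents; in particular integral currents have compact support. Balls $B(x,r)$ are open, and $B(E,r)$ is the open $r$-neighbourhood of $E$. Throughout, $T\neq0$ is mass minimizing and
\[
d=m-1,\qquad \mu=\|T\|,\qquad r_j=100^{-j}\quad(j\in\Z).
\]
Constants $c,C>0$ depend only on $n$ and on the parameters named in the statement at hand.

\subsection{Results used without proof}
Let $\lambda,\gamma$ be finite Borel measures on $\R^n$ and let $N$ be a Borel set. We use the following facts \cite[Chapters 2, 6 and 8]{Ma}.
\begin{enumerate}[label=(M\arabic*)]
\item\label{M1} For $\lambda$ almost every $x$, $\liminf_{r\to0}r^{-n}\lambda(B(x,r))>0$. If $\gamma(N)=0$, then $\gamma(B(x,r))=o(\lambda(B(x,r)))$ for $\lambda$ almost every $x\in N$.
\item\label{M2} If $\Hm^d(N)=0$ and $\lambda(B(x,r))=O(r^d)$ at each $x\in N$, then $\lambda(N)=0$. The same is true if $N$ is $\Hm^d$ $\sigma$-finite and $\lambda(B(x,r))=o(r^d)$ at each $x\in N$.
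\item\label{M3} (Frostman) If $N$ is bounded, there is a measure $\nu$ with compact support in $N$ such that $\nu(B(x,r))\le r^d$ for all balls and $\nu(N)\ge c\,\Hm^d_\infty(N)$.
\end{enumerate}
Identity \eqref{eq:stokes} holds for Lipschitz forms on every integral current: push the current forward by the graph map of the form and apply \cite[4.1.30]{Fe}.

For a finite signed measure $\nu$ put
\[
\mathcal R_\rho\nu(y)=\int_{|y-x|>\rho}\frac{y-x}{|y-x|^{d+1}}\,d\nu(x),\qquad \mathcal R_*\nu=\sup_{\rho>0}|\mathcal R_\rho\nu|.
\]

\begin{Theorem}[see \cite{Da}, {\cite[Chapter 20]{Ma}}, {\cite[Chapters 2 and 8]{To}}]\label{thm:CZ}
Let $G\subset\R^n$ be a $d$ dimensional Lipschitz graph and $\nu$ a finite signed measure on $\R^n$. Then $\Hm^d(G\cap\{\mathcal R_*\nu>s\})\le C|\nu|(\R^n)/s$ for $s>0$, where $C$ depends on $n$ and the slope of $G$. Moreover $\lim_{\rho\to0}\mathcal R_\rho\nu$ exists $\Hm^d$ almost everywhere on $G$.
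\end{Theorem}

\subsection{Two consequences of minimality}
Write $\delta T(Z)=\int\diver_TZ\,d\mu$ for the first variation of $T$.

\begin{Lemma}\label{lem:force}
Let $Z$ be a smooth vector field with compact support $O$, with $|Z|\le1$ and $|DZ|\le1/r$. For $0<h\le r$ and $S\in\I_m(\R^n)$,
\[
\delta T(Z)\le C\big(hr^{-2}\mu(O)+\|\partial(T-S)\|(O)+h^{-1}\|S\|(O)\big).
\]
\end{Lemma}

\begin{proof}
Let $f=\mathrm{id}-hZ$ and let $H$ be the affine homotopy from the identity to $f$. The current
\[
f_\#T+(S-f_\#S)-H_\#\big([0,1]\times\partial(T-S)\big)
\]
has boundary $\partial T$. The tangential Jacobian of $f$ is at most $1-h\diver_TZ+Ch^2|DZ|^2$. Hence the three terms have masses at most
\[
\M(T)-h\,\delta T(Z)+Ch^2r^{-2}\mu(O),\qquad C\|S\|(O),\qquad Ch\|\partial(T-S)\|(O).
\]
Their sum is at least $\M(T)$.
\end{proof}

Taking $S=0$ and letting $h\to0$ shows that $\delta T$ is represented by a vector measure $F$ with $|F|\le C\|\partial T\|$. The monotonicity formula \cite[\S17]{Si} then gives, for $\sigma<\rho$,
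\begin{equation}\label{eq:monoT}
\Theta(x,\sigma)-\Theta(x,\rho)\le\frac1{\alpha_m}\int_\sigma^\rho\int_{B(x,r)}(y-x)\cdot dF(y)\,\frac{dr}{r^{m+1}}.
\end{equation}

Fix a smooth nonincreasing function $\phi$ on $[0,\infty)$, constant on $[0,1/2]$ and zero on $[1,\infty)$, with $\int_{\R^m}\phi(|z|)\,dz=1$. Define
\[
\theta_j(x)=r_j^{-m}\int\phi\Big(\frac{|y-x|}{r_j}\Big)d\mu(y),\qquad
K_j(z)=z\int_{r_{j+1}}^{r_j}\phi\Big(\frac{|z|}r\Big)\frac{dr}{r^{m+1}}.
\]
Thus $\theta_j(x)$ is a fixed weighted average of the numbers $\Theta(x,ur_j)$, $1/2\le u\le1$. The kernel $K_j$ vanishes outside $B(0,r_j)$ and satisfies $|K_j|+r_j|DK_j|\le Cr_j^{-d}$. Since $\phi'\le0$, the divergence of $z\phi(|z|/r)$ along any $m$-plane is at least $-r^{m+1}\partial_r(r^{-m}\phi(|z|/r))$. Therefore
\begin{equation}\label{eq:step}
\theta_{j+1}(x)-\theta_j(x)\le\delta T\big(K_j(\cdot-x)\big).
\end{equation}

\begin{Lemma}\label{lem:cone}
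If $S\in\I_m(\R^n)$ and $\spt\partial(T-S)$ does not meet $B(x,r_j)$, then
\[
\theta_{j+1}(x)-\theta_j(x)\le Cr_j^{-m}\|S\|(B(x,r_j)).
\]
\end{Lemma}

\begin{proof}
Put $u(\rho)=\mu(B(x,\rho))$ and $v(\rho)=\|S\|(B(x,\rho))$. For almost every $\rho<r_j$ we may replace $T\res B(x,\rho)$ by the sum of $S\res B(x,\rho)$ and the cone over the slice of $T-S$ by $\partial B(x,\rho)$. This gives $u\le v+\rho(u'+v')/m$. Hence $(\rho^{-m}u)'\ge-\rho^{-m}(v'+mv/\rho)$ in the sense of distributions. Integrate from $sr_{j+1}$ to $sr_j$ and average over $s\in[1/2,1]$.
\end{proof}

\section{Almost minimal cycles}\label{sec:cycles}

In this section $\Gamma$ is an integral $d$-cycle in $\R^n$, and
\[
\beta=\|\Gamma\|,\qquad D(y,\rho)=\frac{\beta(B(y,\rho))}{\alpha_d\rho^d}.
\]
All estimates will be independent of the multiplicity of $\Gamma$. For $0<\epsilon\le1/10$, we call $\Gamma$ \emph{$(\epsilon,R)$-minimal} if
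\[
\M(\Gamma)\le\M(\Gamma+\partial S)+\epsilon\,\M(\partial S)+\epsilon\,\M(S)/R\qquad\text{for all }S\in\I_m(\R^n).
\]
Suppose this holds. Let $\Gamma\res B$ and $\Gamma'$ be integral currents with the same boundary, both supported in a closed ball of radius $R$. Taking for $S$ a cone over $\Gamma'-\Gamma\res B$ gives
\begin{equation}\label{eq:compare}
\beta(B)\le(1+5\epsilon)\M(\Gamma').
\end{equation}

Apply this with $B=B(y,\rho)$ and $\Gamma'$ the cone over the slice. With $d'=d/(1+5\epsilon)$ we get, for almost every $\rho\le R$,
\[
d'\beta(B(y,\rho))\le\rho\,\frac{d}{d\rho}\int_{B(y,\rho)}\big|\nabla^\Gamma|z-y|\big|\,d\beta(z).
\]
Let $\perp$ denote the component normal to $\vec\Gamma(z)$. Integration yields, for $\sigma<\rho\le R$,
\begin{equation}\label{eq:deficit}
\frac{\beta(B(y,\sigma))}{\sigma^{d'}}+\int_{B(y,\rho)\setminus B(y,\sigma)}\frac{|(z-y)^\perp|^2}{2|z-y|^{d'+2}}\,d\beta(z)\le\frac{\beta(B(y,\rho))}{\rho^{d'}}.
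\end{equation}
In particular
\begin{equation}\label{eq:almost}
D(y,\sigma)\le(\rho/\sigma)^{5d\epsilon}D(y,\rho).
\end{equation}
If we use an isoperimetric filling in \eqref{eq:compare}, we find that the slice has mass at least $c\,\beta(B(y,\rho))^{(d-1)/d}$ whenever $\beta(B(y,\rho))>0$. (For $d=1$ this says that the slice is not zero.) Hence
\begin{equation}\label{eq:lower}
D(y,\rho)\ge c\qquad(y\in\spt\Gamma,\ \rho\le R).
\end{equation}

\subsection{Flat balls}
We say that $B(y,r)$ is \emph{$\eta$-flat} if $\beta(B(y,r))>0$ and there is a $d$-plane $L$ through $y$, with orientation $\xi$, such that
\[
\int_{B(y,8r)}\Big(|\vec\Gamma(z)-\xi|+\frac{\dist(z,L)}r\Big)d\beta(z)\le\eta\,\beta(B(y,r)).
\]
We write $\pi$ for the orthogonal projection onto $L$.

\begin{Lemma}\label{lem:graph}
For $0<\delta\le1/100$ there is $\eta>0$ with the following property. Let $B(y,r)$ be $\eta$-flat and put $k=D(y,r)$. Then $\beta(B(y,4r))\le Ckr^d$. Moreover there are a Borel set $E\subset B(y,r/2)$ and the graph map $g:L\to\R^n$ of a $C$-Lipschitz function over $L$ such that:
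\begin{enumerate}[label=(\alph*)]
\item $\beta(E)\ge ckr^d$, and $\beta(E\cap\pi^{-1}N)\le Ck\,\Hm^d(N)$ for Borel sets $N\subset L$;
\item if $z\in E$, then $D(z,r)\ge(1-\delta)k$, and $D(z,\rho)\le(1+\delta)k$ for all $\rho\le r$;
\item if $z\in E$, $\rho\le r$ and $D(z,\rho)\ge3k/4$, then $|z-g(\pi z)|\le C\rho$.
\end{enumerate}
The constants $c,C$ depend only on $n$.
\end{Lemma}

\begin{proof}
Assume $y=0$, $r=1$, $L=\R^d$, and write $z=(x,v)$. Let $\chi(v)$ be a cutoff equal to $1$ for $|v|\le4$ and to $0$ for $|v|\ge5$. Let $e$ be the image under $\pi$ of $(|\vec\Gamma-\xi|+|v|)\beta\res B(0,8)$; its mass is at most $C\eta k$. For a $1$-Lipschitz function $\psi(v)$ with values in $[0,1]$, consider on $U=\{|x|<5\}$ the measures
\[
b=\pi_\#(\chi\beta),\qquad u_\psi=\pi_\#\big(\chi\psi\,(\xi\cdot\vec\Gamma)\,\beta\big).
\]
Test $\partial\Gamma=0$ with the forms $\varphi(x)\chi\psi\,dx_1\wedge\dots\widehat{dx_i}\dots\wedge dx_d$, first for smooth $\psi$. The term containing $d(\chi\psi)$ vanishes on $\xi$. It follows that $u_\psi\in BV(U)$ and $|Du_\psi|\le Ce$. Also $|b-u_1|\le e$.

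By the Poincar\'e inequality, $b$ is within $C\eta k$ of a constant in total variation. The set $\{|v|>\sqrt\eta\}\cap B(0,8)$ has $\beta$ measure at most $C\sqrt\eta k$. Since $D(0,1)=k$, the constant is $(1+O(\sqrt\eta))k$. This gives the bound on $\beta(B(0,4))$, and it gives $D(z,1)=(1+O(\sqrt\eta))k$ when $|z|<1$ and $|v|\le\sqrt\eta$.

Let $\Omega$ be the set of $x\in L$ with $|x|<1$ such that $e(B(x,\rho))\le\sqrt\eta k\rho^d$ for all $\rho$. Its complement in the unit ball of $L$ has measure at most $C\sqrt\eta$. Denote by $(u)_{x,\rho}$ the mean of $u$ on $B(x,\rho)\cap L$. Summing the Poincar\'e inequality over dyadic radii gives, for $x,x'\in\Omega$ and $\rho,\rho'\le1$,
\begin{equation}\label{eq:means}
|(u_\psi)_{x,\rho}-(u_\psi)_{x',\rho'}|\le C\sqrt\eta k\,(|x-x'|+\rho+\rho').
\end{equation}
With $\psi=1$ we obtain
\begin{equation}\label{eq:cyl}
b(B(x,\rho))=(1+O(\sqrt\eta))\,k\alpha_d\rho^d\qquad(x\in\Omega,\ \rho\le1).
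\end{equation}
Thus (a) and (b) hold for $E=\{z\in B(0,1/2):x\in\Omega,\ |v|\le\sqrt\eta\}$.

Let $(z,\rho)$ and $(z',\rho')$ be two pairs as in (c). Put $h=|v-v'|$ and $\psi=\min(|\cdot-v|,h)$. By \eqref{eq:cyl} and the definition of $\Omega$,
\[
(u_\psi)_{x,\rho}\le2k\rho+(\tfrac14+C\sqrt\eta)kh,\qquad
(u_\psi)_{x',\rho'}\ge\tfrac34k(h-\rho')-C\sqrt\eta kh.
\]
So \eqref{eq:means} implies $|v-v'|\le C(|x-x'|+\rho+\rho')$. Define the $i$th normal coordinate of $g(x)$ as the infimum of $v_i'+C\rho'+C|x-x'|$ over all pairs $(z',\rho')$ as in (c). This map satisfies (c).
\end{proof}

Say that the density \emph{$\tau$-drops at $(z,r)$} if $D(z,\tau r)<(1-\tau)D(z,20r)$. Suppose that $\Gamma$ is $(\epsilon,20r)$-minimal, with $\epsilon\le\tau$ and $\tau$ small. If the density does not $\tau$-drop at $(z,r)$, then \eqref{eq:almost} gives
\begin{equation}\label{eq:doubling}
\beta(B(z,20r))\le C\beta(B(z,r/2)),
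\end{equation}
with $C$ depending only on $n$.

\begin{Lemma}\label{lem:flat}
Given $a,\eta>0$, the following holds for all sufficiently small $\tau$. Let $\Gamma$ be $(\epsilon,20r)$-minimal with $\epsilon\le\tau$. Let $A\subset B(y,r/2)$ be a Borel set with $\beta(A)\ge a\beta(B(y,r))>0$, and suppose the density does not $\tau$-drop at $(z,r)$ for any $z\in A$. Then $B(z_0,r)$ is $\eta$-flat for some $z_0\in A$.
\end{Lemma}

\begin{proof}
Take $r=1$ and measure all masses in units of $\beta(B(y,1))$. Here $o(1)$ denotes quantities that tend to zero with $\tau$, for fixed $a$. By \eqref{eq:doubling} and \eqref{eq:almost}, we have $\beta(B(y,19))\le C$ and $D(z,\rho)\le C$ for $z\in A$, $\tau\le\rho\le20$. So for $\rho\ge\tau$, the part of $A$ within distance $\rho$ of any $(d-1)$-plane has measure at most $C\rho$. We can therefore pick $z_0,\dots,z_d\in A$, each at distance at least $ca$ from the affine span of the preceding ones. Let $L$ be their affine span.

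By \eqref{eq:deficit}, $\int_{B(y,19)}\sum_i|(z-z_i)^\perp|^2d\beta=o(1)$. The sum $\sum_i|(z-z_i)^\perp|$ controls the vectors $(z_i-z_0)^\perp$. Hence it controls the angle between $L$ and the tangent plane at $z$, and then also $\dist(z,L)$. Thus
\[
\int_{B(y,19)}\dist(z,L)\,d\beta=o(1).
\]

It remains to control the orientation. Choose $B=B(z_0,\rho)$, with $8<\rho<9$, such that $\Sigma=\partial(\Gamma\res B)$ is integral, $\M(\Sigma)\le C$ and $\int\dist(z,L)\,d\|\Sigma\|=o(1)$. Let $u$ be the multiplicity of $\pi_\#(\Gamma\res B)$ on $L$. We have $|Du|\le\pi_\#\|\Sigma\|$. So $u$ is bounded in $BV(L)$, and $|Du|(B(z_0,\rho-h))=o(1)$ for each fixed $h>0$. By the Sobolev and Poincar\'e inequalities, $u$ is within $o(1)$ of a constant in $L^1(L\cap B)$. Orient $L$ so that this constant is nonnegative.

Apply \eqref{eq:compare} to the competitor made of $\pi_\#(\Gamma\res B)$ and the affine homotopy between $\pi_\#\Sigma$ and $\Sigma$. We get
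\[
\beta(B)\le\int|u|+o(1)=\int u+o(1)=\int_B\xi\cdot\vec\Gamma\,d\beta+o(1).
\]
Hence $\int_B|\vec\Gamma-\xi|^2d\beta=o(1)$. Since $\beta(B(z_0,1))\ge a$, the lemma follows.
\end{proof}

\subsection{Points where the density does not increase again}
Inequality \eqref{eq:almost} allows the density to grow slowly over many scales. We show that on a definite fraction of the mass it does not. We first prove this up to a large factor.

\begin{Lemma}\label{lem:spread}
For $a>0$ there are $\Lambda,c>0$ with the following property. If $\Gamma$ is $(1/10,3r)$-minimal and $\beta(B(y,r))\ge a\beta(B(y,3r))$, then
\[
\beta\Big(\Big\{z\in B(y,2r):\ \sup_{\rho\le r}D(z,\rho)\le\Lambda D(y,r)\Big\}\Big)\ge c\,\beta(B(y,r)).
\]
\end{Lemma}

\begin{proof}
Take $r=1$, put $b=\beta(B(y,1))$, and suppose the conclusion fails. By inner regularity and Vitali's covering lemma, there are finitely many balls $B_p$, with radii $\rho_p$, such that $\sum\rho_p^d\le C/\Lambda$ and $\beta(B(y,2)\setminus\bigcup B_p)<cb$. Choose $\sigma\in(1,2)$ such that $\Gamma_0=\Gamma\res B(y,\sigma)$ is integral and $\M(\partial\Gamma_0)\le Cb$.

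Let $h>0$ be small. Let $\psi\ge0$ be smooth and $h$-periodic with mean $1$, and supported within distance $\min\rho_p$ of $h\Z$. Choose $a_1,\dots,a_n$ independently and uniformly in $[0,h]$, and define $f:\R^n\to\R^n$ by
\[
f_i(z)=a_i+\int_0^{z_i-a_i}\psi.
\]
Then $|f_i(z)-z_i|\le h$. The matrix $Df(z)$ is diagonal, with independent nonnegative entries of mean $1$. So the expected Jacobian of $f$ on any plane is at most $C$. For the same reason, the affine homotopy between $\partial\Gamma_0$ and $f_\#\partial\Gamma_0$ has expected mass at most $Chb$.

For $Df$ to have rank at least $d$ somewhere in $B_p$, at least $d$ of the coordinate projections of $B_p$ must meet the corresponding sets $a_i+\spt\psi$. This has probability at most $C(\rho_p/h)^d$. If $\Lambda h^d$ is large, we can therefore choose $f$ so that its $d$-Jacobian vanishes on $\bigcup B_p$, so that $\M(f_\#\Gamma_0)\le Ccb$, and so that the homotopy has mass at most $Chb$. Now \eqref{eq:compare} gives $b\le C(c+h)b$, which is false for small $c$ and $h$.
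\end{proof}

\begin{Lemma}\label{lem:noreturn}
For $0<\delta\le1/100$ there are $\epsilon,c>0$ with the following property. Let $\Gamma$ be $(\epsilon,2r)$-minimal and suppose $0<\beta(B(y,2r))\le2^{d+1}\beta(B(y,r))$. Put $s=\sup_{z\in B(y,2r)}D(z,r)$. Then
\[
\beta\Big(\Big\{z\in B(y,2r):\ \sup_{\rho\le r}D(z,\rho)\le(1+\delta)s\Big\}\Big)\ge c\,\beta(B(y,2r)).
\]
\end{Lemma}

\begin{proof}
Take $r=1$ and put $b=\beta(B(y,1))\le\alpha_ds$. Let $A\subset B(y,1)$ satisfy $\beta(A)\ge b/4$, and let $\rho\le1/40$. Cover $B(y,1)$ by balls of radius $\rho/2$ whose centres are $\rho/2$-separated. By pigeonholing, one of the centres $y'$ satisfies
\begin{equation}\label{eq:pigeon}
\beta(A\cap B(y',\rho/2))\ge a\big(\beta(B(y',3\rho))+\rho^nb\big),
\end{equation}
where $a>0$ depends only on $n$.

We now fix the constants. Let $\Lambda$ be given by Lemma \ref{lem:spread} for this $a$, and let $\kappa$ be small compared with $1/\Lambda$. Let $\eta$ be given by Lemma \ref{lem:graph} for $\delta/4$, and $\tau$ by Lemma \ref{lem:flat} for $a$ and $\eta$. Put $\rho_i=(\tau/20)^i/40$, so that $20\rho_{i+1}=\tau\rho_i$. Take $N$ large in terms of $\kappa$ and $\tau$. Finally take $\epsilon\le\tau$ with $\rho_N^{-5d\epsilon}\le1+\delta/4$. By \eqref{eq:almost},
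\begin{equation}\label{eq:top}
D(z,\rho)\le(1+\delta/4)s\qquad(z\in B(y,2),\ \rho_N\le\rho\le1).
\end{equation}

Suppose first that the set $A$ of points $z\in B(y,1)$ with $D(z,20\rho_N)<\kappa b$ has measure at least $b/2$. Apply \eqref{eq:pigeon} with $\rho=\rho_N$. Then $\Lambda D(y',\rho_N)\le C\Lambda\kappa b\le s$. Lemma \ref{lem:spread} in $B(y',\rho_N)$, together with \eqref{eq:top}, gives the conclusion.

Otherwise, $D(z,20\rho_N)\ge\kappa b$ on a subset of $B(y,1)$ of measure at least $b/2$. For such $z$, consider the numbers $\log\big(D(z,20\rho_i)/D(z,20\rho_{i+1})\big)$, $0\le i<N$. Their sum is at most $\log(C/\kappa)$, and their negative parts add up to at most $\log2$. So the density $\tau$-drops at $(z,\rho_i)$ for at most $N/2$ indices $i$. Consequently, for some $i<N$, the set $A$ of points of $B(y,1)$ without a drop at scale $\rho_i$ has measure at least $b/4$.

By \eqref{eq:pigeon} and Lemma \ref{lem:flat}, there is an $\eta$-flat ball $B(z_0,\rho_i)$, with $z_0\in A$, of measure at least $a\rho_N^nb$. By \eqref{eq:top} and Lemma \ref{lem:graph}(a),(b), the set $E$ of this ball has the required properties.
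\end{proof}

From now on $\eta$ is the constant of Lemma \ref{lem:graph} for $\delta=1/100$, and \emph{flat} means $\eta$-flat. The next statement fixes $\tau$ and $\epsilon$ for the rest of the paper.

\begin{Proposition}\label{prop:cycles}
There are $\tau,\epsilon\in(0,1/10)$, depending only on $n$, such that every $(\epsilon,100r)$-minimal cycle has the following properties.
\begin{enumerate}[label=(\alph*)]
\item If no ball $B(y',r)$ with $|y'-y|\le2r$ is flat, then
\[
\beta(B(y,r))\le C\beta\big(\{z\in B(y,2r):\text{ the density $\tau$-drops at }(z,r)\}\big).
\]
\item For every $s>0$ we have $\beta(A_s)\le C\beta(E_s)$, where
\begin{align*}
A_s&=\{y\in\spt\Gamma:\ D(y,\tau r)\le s,\quad D(y,20r)\ge(1+\tau/2)s\},\\
E_s&=\Big\{z:\sup_{\rho\le\tau r/2}D(z,\rho)\le(1+\tau/4)s,\ \sup_{20r\le\rho\le21r}D(z,\rho)>(1+\tau/3)s\Big\}.
\end{align*}
\end{enumerate}
\end{Proposition}

\begin{proof}
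(a) We may assume that $\beta(B(y,r))>0$ and that there is a point $z\in B(y,r)$ without a drop. By \eqref{eq:doubling}, $\beta(B(z,2r))\le C\beta(B(z,r/2))$. Let $\tau$ be given by Lemma \ref{lem:flat} for $a=1/(2C)$. If the points without a drop carried half the measure of $B(z,r/2)$, one of them would be the centre of a flat ball. So the points with a drop carry at least half of it.

(b) Let $\delta$ be a small multiple of $\tau$, and let $\epsilon$ be small in terms of $\delta$. Fix $y\in A_s$ and put $\rho_0=\delta\tau r$. Let $p\ge0$ be the first integer such that $\rho=2^{-p}\rho_0$ satisfies $\beta(B(y,2\rho))\le2^{d+1}\beta(B(y,\rho))$. For $i<p$ we have
\[
D(y,2^{-i}\rho_0)\le2^{-i}D(y,\rho_0)\le2^{1-i}s,
\]
so $p$ exists by \eqref{eq:lower}. We claim that
\[
D(z,\sigma)\le(1+C\delta)s\qquad(z\in B(y,2\rho),\ \rho\le\sigma\le\tau r/2),
\]
with $C$ independent of $\tau$. Fix $p_0\ge2$ with $6^d2^{3-p_0}\le1$. If $\sigma\ge2^{-p_0}\rho_0$, the claim follows from \eqref{eq:almost} and the inclusion $B(z,(1-2\delta)\tau r)\subset B(y,\tau r)$. If $\sigma$ is smaller, choose $i$ with $3\sigma\le2^{-i}\rho_0<6\sigma$. Then $p_0-2\le i<p$, and $D(z,\sigma)\le6^dD(y,2^{-i}\rho_0)\le s$.

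We also have $D(z,20r+2\rho_0)\ge(1-C\delta)(1+\tau/2)s$ on $B(y,2\rho)$. Lemma \ref{lem:noreturn} now gives $\beta(B(y,2\rho))\le C\beta(E_s\cap B(y,2\rho))$. We conclude by applying Besicovitch's covering theorem to the balls $B(y,2\rho)$.
\end{proof}

\section{The main estimate}\label{sec:main}

This section is devoted to the following statement.

\begin{Proposition}\label{prop:main}
Let $t\ge2$, let $B(x_0,R)$ be a ball, and let $j_0\le J$ be integers with $100r_{j_0}\le R$. Let $\nu_{j_0}\ge\dots\ge\nu_J$ be finite positive measures carried by $B(x_0,R)$ such that
\begin{equation}\label{eq:hyp}
\nu_j(B(x,r_j))\le r_j^d\quad(x\in\R^n),\qquad\Theta(x,100r_j)\le t\quad(x\in\spt\nu_j).
\end{equation}
Then, with $\bb=\|\partial T\|(B(x_0,3R))$,
\[
\sum_{j=j_0}^J\int(\theta_{j+1}-\theta_j)\,d\nu_j\le C(n)\,\bb\log t.
\]
\end{Proposition}

Sums over $j$ run from $j_0$ to $J$ unless stated otherwise. Let $q\ge1$ be the least integer with $100^q\ge t$.

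\subsection{The boundary seen at each scale}
Choose $\rho\in(2R,3R)$ such that the slice of $\partial T$ by $\partial B(x_0,\rho)$ is integral and has mass at most $\bb/R$. Since $d<n$, this slice has a filling in the sphere of mass at most $C\bb$: project the cone over it onto the sphere from a well chosen point. We obtain an integral cycle $\Gamma$ that agrees with $\partial T$ in $B(x_0,2R)$ and has $\M(\Gamma)\le C\bb$.

Set $\Gamma_{J+q+1}=\Gamma$. For $j=J+q,\dots,j_0$ in turn, let $Q_j\in\I_m(\R^n)$ minimize
\[
\M(\Gamma_{j+1}-\partial Q)+\epsilon\,\M(\partial Q)+\epsilon\,\M(Q)/(100r_j),
\]
and put $\Gamma_j=\Gamma_{j+1}-\partial Q_j$. A minimizer exists by the compactness theorem, since we may retract competitors onto a fixed ball. By the triangle inequality, $\Gamma_j$ is $(\epsilon,100r_j)$-minimal. Write $\beta_j$ and $D_j$ for its measure and density ratios, and put
\[
\sigma_j=\|\partial Q_j\|\ge|\beta_{j+1}-\beta_j|,\qquad S_j=\sum_{l=j}^{J+q}Q_l.
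\]
Then $\partial(T-S_j)=\Gamma_j$ in $B(x_0,2R)$. Comparing with $Q=0$ and telescoping gives
\begin{equation}\label{eq:budget}
\M(\Gamma_{j_0})+\sum_{j=j_0}^{J+q}\Big(\sigma_j(\R^n)+\frac{\M(S_j)}{r_j}\Big)\le C\bb.
\end{equation}

Only densities up to $Ct$ will matter. Let $U_j=B(\spt\nu_j,10r_j)$ and $z\in U_j$. Use a slice of $T-S_j$ by a sphere around $z$ as a competitor in \eqref{eq:compare}. By \eqref{eq:hyp},
\[
\beta_j(B(z,r_j))\le Ctr_j^d+Cr_j^{-1}\|S_j\|(B(z,2r_j)).
\]
If $D_j(z,r_j)>C_1t$ with $C_1$ large, the first term on the right can be absorbed. A covering argument and \eqref{eq:budget} then give
\begin{equation}\label{eq:high}
\sum_j\beta_j\big(\{z\in U_j:D_j(z,r_j)>C_1t\}\big)\le C\bb.
\end{equation}

The next lemma counts events that can recur at a point only if the cycle has changed substantially near that point.

\begin{Lemma}\label{lem:count}
Let $0<a<1$ and $s>0$. Let $E_j$ be Borel sets such that, for $z\in E_j$:
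\begin{enumerate}[label=(\roman*)]
\item $D_j(z,\rho)\le2s$ for all $\rho\le ar_j$;
\item if also $z\in E_p$ with $p>j$, then $\sum_{l=j}^{p-1}\sigma_l(B(z,21r_p))\ge asr_p^d$.
\end{enumerate}
Then $\sum_j\beta_j(E_j)\le C(n,a)\,\bb$.
\end{Lemma}

\begin{proof}
Call $B(z,21r_p)\times\{j,\dots,p-1\}$ a \emph{box with end $p$} if the inequality in (ii) holds. Select pairwise disjoint boxes, treating the ends in increasing order and adding boxes for as long as possible. Every box then meets a selected box whose end is not larger. By \eqref{eq:budget}, the sum of $sr_p^d$ over the selected boxes is at most $C\bb$.

Let $H_l$ be the set of points $z$ that lie within $42r_{l+1}$ of the centre of a selected box with end $l+1$ and satisfy
\[
\beta_l(B(z,ar_l))\le(2\alpha_d+1)sr_l^d.
\]
The part of $H_l$ attached to one box is covered by boundedly many such balls. Hence $\sum_l\beta_l(H_l)\le C\bb$.

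Suppose $z\in E_j\cap E_{j'}$ with $j<j'$. Let $p\in(j,j']$ be the first index for which $B(z,21r_p)\times\{j,\dots,p-1\}$ is a box. This box meets a selected box with end $l+1$, where $j\le l<p$. By (i) and the minimality of $p$,
\[
\beta_l(B(z,ar_l))\le\beta_j(B(z,ar_l))+asr_l^d\le(2\alpha_d+1)sr_l^d.
\]
So $z\in H_l$ for some $l$ with $j\le l<j'$.

Let $g_j$ be the density of $\beta_j$ with respect to $\bar\beta=\beta_{j_0}+\sum_l\sigma_l$. Almost everywhere, $g_j\le1$ and $\sum_l|g_{l+1}-g_l|\le1$. Applying the preceding paragraph to consecutive indices $j<j'$ with $z\in E_j\cap E_{j'}$, we get
\[
\sum_jg_j1_{E_j}\le\sum_lg_l1_{H_l}+2.
\]
Integrate with respect to $\bar\beta$ and use \eqref{eq:budget}.
\end{proof}

\begin{Lemma}\label{lem:drops}
Let $\Delta_j$ be the set of $z\in U_j$ such that the density of $\Gamma_j$ $\tau$-drops at $(z,r_j)$. Then $\sum_j\beta_j(\Delta_j)\le C\bb\log t$.
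\end{Lemma}

\begin{proof}
Let $A_{s,j}$ and $E_{s,j}$ be the sets of Proposition \ref{prop:cycles}(b) for $\Gamma_j$ and $r_j$. By \eqref{eq:high}, we need only consider points $z\in\Delta_j\cap\spt\Gamma_j$ with $D_j(z,r_j)\le C_1t$. Such a point belongs to $A_{s,j}$, where $s$ is the least integer power of $1+\tau/4$ with $s\ge D_j(z,\tau r_j)$. By \eqref{eq:lower} we have $c\le s\le Ct$, so at most $C\log t$ values of $s$ occur.

Fix one of them. If $z\in E_{s,j}\cap E_{s,p}$ and $21r_p\le\tau r_j/2$, then $D_p(z,\rho)-D_j(z,\rho)\ge\tau s/12$ for some $\rho\in[20r_p,21r_p]$. Thus Lemma \ref{lem:count} applies to the sets $E_{s,j}$, with $j$ restricted to a residue class modulo a fixed integer. Therefore $\sum_j\beta_j(A_{s,j})\le C\sum_j\beta_j(E_{s,j})\le C\bb$.
\end{proof}

\subsection{The Riesz transform along flat balls}
Define
\[
X_j=K_j*\nu_j,\qquad X^*_{i,j}=\max_{i\le p\le j}\Big|\sum_{l=i}^pX_l\Big|.
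\]
By \eqref{eq:hyp}, $|X_j|+r_j|DX_j|\le C$. Consequently
\begin{equation}\label{eq:lip}
|X^*_{i,j}(y)-X^*_{i,j}(z)|\le C|y-z|/r_j.
\end{equation}

\begin{Lemma}\label{lem:weak}
Let $G$ be a $d$ dimensional Lipschitz graph with slope at most $A$, and let $B$ be a ball of radius $Ar_i$. For $s>0$,
\[
\Hm^d(G\cap B\cap\{X^*_{i,J}>s\})\le C(n,A)\,r_i^d/s.
\]
\end{Lemma}

\begin{proof}
Put $\nu_{J+1}=0$. For $i\le p\le J$, let $\gamma_p$ be the restriction of $\nu_p-\nu_{p+1}$ to the $r_i$-neighbourhood of $B$. These positive measures have total mass at most $Cr_i^d$, and $X_l=\sum_{p\ge l}K_l*\gamma_p$ on $B$. Let $\varphi_p$ be the normalized indicator function of $B(0,r_p)$, and put $\gamma=\sum_p\varphi_p*\gamma_p$. On $B$, for $i\le j\le J$,
\[
\Big|\sum_{l=i}^j(X_l-K_l*\gamma)\Big|\le\sum_pe_p*\gamma_p,\qquad
e_p=\sum_{l\le p}|K_l-K_l*\varphi_p|+\sum_{l>p}|K_l*\varphi_p|.
\]
The terms of $e_p$ with $l\le p$ are bounded by $Cr_pr_l^{-d-1}1_{B(0,2r_l)}$. Those with $l>p$ are bounded by $Cr_l^{n-d}r_p^{-n}1_{B(0,2r_p)}$. So the integral of $e_p$ over any translate of $G$ is at most $C$, and $\sum_pe_p*\gamma_p$ has integral at most $Cr_i^d$ over $G$. Finally,
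\[
\sum_{l=i}^jK_l(z)=\frac z{|z|^{m}}\int_0^1 1_{\{ur_{j+1}<|z|\le ur_i\}}\,\phi(u)u^{m-1}du.
\]
Hence $|\sum_{l=i}^jK_l*\gamma|\le C\mathcal R_*\gamma$, and Theorem \ref{thm:CZ} completes the proof.
\end{proof}

Let $\mathcal F_j$ be the set of points $y$ such that $B(y,r_j)$ is flat for $\Gamma_j$. By Lemma \ref{lem:graph} and \eqref{eq:lower},
\begin{equation}\label{eq:flatmass}
r_j^d+\beta_j(B(y,4r_j))\le C\beta_j(B(y,r_j))\qquad(y\in\mathcal F_j).
\end{equation}

\begin{Lemma}\label{lem:tops}
There are a constant $C_2$ and finite sets $\Top_j\subset\mathcal F_j$ such that:
\begin{enumerate}[label=(\alph*)]
\item for each $y'\in\mathcal F_j$ there are $i\le j$ and $y\in\Top_i$ with $|y-y'|\le r_i$ and $X^*_{i,j}(y')\le C_2$;
\item the sum of $\beta_j(B(y,r_j))$ over all $j$ and all $y\in\Top_j\cap B(\spt\nu_j,5r_j)$ is at most $C\bb\log t$.
\end{enumerate}
\end{Lemma}

\begin{proof}
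Let $C_2$ be large. For each integer power $k$ of $1.01$, let $\mathcal F_{j,k}$ consist of the points $y\in\mathcal F_j$ with $k\le D_j(y,r_j)<1.01k$. We define $\Top_{j,k}$ by induction on $j$. Discard from $\mathcal F_{j,k}$ the points $y'$ for which there are $i<j$ and $y\in\Top_{i,k}$ with $|y-y'|\le r_i$ and $X^*_{i,j}(y')\le C_2$. Let $\Top_{j,k}$ be a maximal $r_j$-separated subset of what remains. Then (a) holds for $\Top_j=\bigcup_k\Top_{j,k}$.

For $y\in\Top_{i,k}$, let $E,g,\pi$ be given by Lemma \ref{lem:graph} for $\Gamma_i$ and $B(y,r_i)$. Put
\[
E(y,i)=\{z\in E:\ X^*_{i,J}(g(\pi z))\le C_2/2\}.
\]
By parts (b) and (c) of that lemma, $g(\pi E)\subset B(y,Cr_i)$. By its part (a) and Lemma \ref{lem:weak}, $\beta_i(E(y,i))\ge c\,\beta_i(B(y,r_i))$ if $C_2$ is large. For fixed $i$ and $k$ these sets are disjoint; call their union $E_{i,k}$.

We check the hypotheses of Lemma \ref{lem:count} for the sets $E_{i,k}$, with $s=k$. Condition (i) follows from Lemma \ref{lem:graph}(b). For (ii), let $z\in E(y,i)\cap E(y',j)$ with $i<j$, so that $|y-y'|\le r_i$. If $D_i(z,r_j)\ge0.8k$, then Lemma \ref{lem:graph}(c) gives $|y'-g(\pi z)|\le Cr_j$. By \eqref{eq:lip}, $X^*_{i,j}(y')\le C_2/2+C\le C_2$, and $y'$ would have been discarded. So $D_i(z,r_j)<0.8k$, whereas $D_j(z,r_j)\ge0.99k$. This implies (ii). Hence
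\[
\sum_j\beta_j(E_{j,k})\le C\bb\qquad\text{for every }k.
\]

By \eqref{eq:flatmass}, at most $C\log t$ values $k\le2C_1t$ occur. For larger $k$, the sets $E(y,j)$ relevant to (b) are contained in the sets of \eqref{eq:high}. For fixed $j$ they have bounded overlap, because $0.99k\le D_j(\cdot,r_j)\le1.03k$ on $E_{j,k}$. This proves (b).
\end{proof}

\subsection{Proof of Proposition \ref{prop:main}}
Let $N_j=B(\spt\Gamma_j,4r_j)$. Lemma \ref{lem:cone} with $S=S_j$, Fubini's theorem, \eqref{eq:hyp} and \eqref{eq:budget} give
\[
\sum_j\int_{\R^n\setminus N_j}(\theta_{j+1}-\theta_j)\,d\nu_j\le C\sum_j\frac{\M(S_j)}{r_j}\le C\bb.
\]
Put $\tilde X_j=K_j*(\nu_j\res N_j)$. By \eqref{eq:step}, it remains to show that
\begin{equation}\label{eq:goal}
\sum_j\delta T(\tilde X_j)\le C\bb\log t.
\end{equation}
We have $|\tilde X_j|+r_j|D\tilde X_j|\le C$. Moreover $\tilde X_j=X_j$ within distance $3r_j$ of $\spt\Gamma_j$, and $\tilde X_j=0$ outside $B(\spt\Gamma_j,5r_j)$.

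The \emph{reset set} $W_j$ consists of the points $y\in B(\spt\nu_j,r_j)$ of one of two kinds:
\begin{enumerate}
\item $y\in B(\spt\Gamma_{j+1},5r_{j+1})$, and no point of $\mathcal F_j$ lies within distance $2r_j$ of $y$;
\item $y$ lies within distance $3r_j$ of $\Top_j$.
\end{enumerate}
Let $\mathcal Y_j$ be a maximal $r_j/2$-separated subset of $W_j$.

\begin{Claim}\label{cl:cost}
$\displaystyle\sum_j\sum_{y\in\mathcal Y_j}\big(r_j^d+\beta_j(B(y,r_j))\big)\le C\bb\log t$.
\end{Claim}

\begin{proof}
Let $y$ be of the first kind. By \eqref{eq:lower} for $\Gamma_{j+1}$, we have $r_j^d\le C(\beta_j+\sigma_j)(B(y,r_j))$. By Proposition \ref{prop:cycles}(a), $\beta_j(B(y,r_j))\le C\beta_j(\Delta_j\cap B(y,2r_j))$. These balls have bounded overlap for fixed $j$, so \eqref{eq:budget} and Lemma \ref{lem:drops} control the points of the first kind. Each point of $\Top_j$ accounts for boundedly many points of $\mathcal Y_j$ of the second kind. These are controlled by \eqref{eq:flatmass} and Lemma \ref{lem:tops}(b).
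\end{proof}

\begin{Claim}\label{cl:bounded}
If $y\notin W_l$ for all $i\le l\le j$, then $\big|\sum_{l=i}^j\tilde X_l(y)\big|\le C$.
\end{Claim}

\begin{proof}
Let $p\in[i,j]$ be the last index with $\tilde X_p(y)\ne0$. We may assume that $p$ exists and $p>i$. Then $y\in B(\spt\nu_l,r_l)$ for all $l\le p$, and $y\in B(\spt\Gamma_p,5r_p)$. Since $y\notin W_{p-1}$, there is $y'\in\mathcal F_{p-1}$ with $|y-y'|\le2r_{p-1}$. In particular $y$ is within $3r_{p-1}$ of $\spt\Gamma_{p-1}$. Repeating this argument for decreasing indices shows that $\tilde X_l(y)=X_l(y)$ for $i\le l<p$.

By Lemma \ref{lem:tops}(a) applied to $y'$, there is $i'\le p-1$ such that $y$ is within $3r_{i'}$ of $\Top_{i'}$ and $X^*_{i',p-1}(y')\le C_2$. Then $y\in W_{i'}$, so $i'<i$. By \eqref{eq:lip},
\[
\Big|\sum_{l=i}^{p-1}X_l(y)\Big|\le2X^*_{i',p-1}(y)\le C.\qedhere
\]
\end{proof}

Choose smooth functions $0\le\zeta_j\le1$ with $\zeta_j=1$ on $W_j$, $\spt\zeta_j\subset B(\mathcal Y_j,r_j)$ and $|\nabla\zeta_j|\le C/r_j$. Starting from $Y_{j_0-1}=0$, define
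\[
Z_j=\zeta_j(Y_{j-1}+\tilde X_j),\qquad Y_j=(1-\zeta_j)(Y_{j-1}+\tilde X_j).
\]
Then
\[
\sum_j\tilde X_j=Y_J+\sum_jZ_j,\qquad Y_j=\sum_{i\le j}\tilde X_i\prod_{l=i}^j(1-\zeta_l).
\]
At a point $y$, the products lie in $[0,1]$ and are nondecreasing in $i$. They vanish unless $y\notin W_l$ for all $i\le l\le j$. Summation by parts and Claim \ref{cl:bounded} give $|Y_j|\le C$. The recursion then gives $|DY_j|\le|DY_{j-1}|+C/r_j$, and so
\[
|Z_j|+r_j|DZ_j|\le C.
\]

All these fields are supported in $B(x_0,2R)$. In particular $\delta T(Y_J)\le C\bb$. To $Z_j/C$ we apply Lemma \ref{lem:force} with $S=S_{j+q}$ and $h=r_{j+q}\le r_j/t$. By \eqref{eq:hyp}, $\mu(B(y,r_j))\le Ctr_j^m$ for $y\in\mathcal Y_j$. Also $\beta_{j+q}\le\beta_j+\sigma_j+\dots+\sigma_{j+q-1}$. Therefore
\[
\delta T(Z_j)\le C\sum_{y\in\mathcal Y_j}\big(r_j^d+\beta_j(B(y,r_j))\big)+C\sum_{l=j}^{j+q-1}\sigma_l(\R^n)+C\,\frac{\M(S_{j+q})}{r_{j+q}}.
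\]
Sum over $j$. Claim \ref{cl:cost}, \eqref{eq:budget} and the bound $q\le C\log t$ yield \eqref{eq:goal}.\qed

\section{Density bounds and disposable sets}\label{sec:density}

Put
\[
M_r(x)=\sup_{\rho\ge r}\Theta(x,\rho),\qquad \theta_j^*=\sup_{i\le j}\theta_i,\qquad E_\infty=\{x:\ \sup_rM_r(x)=\infty\}.
\]
Since $\theta_i\to0$ uniformly as $i\to-\infty$, the functions $\theta_j^*$ are continuous, bounded and positive. By inclusions between balls, $\theta^*_j(x)$ is comparable to $M_r(x')$ whenever $r$ is comparable to $r_j$ and $|x-x'|\le Cr_j$.

\subsection{Proof of Theorem \ref{thm:B}}
The set in \eqref{eq:weak} is bounded and open, and $\sup_j\theta_j>ct$ on it. Let $\nu$ be a measure on this set as in \ref{M3}, and put $\nu_j=\nu\res\{\theta_j^*\le ct\}$. Choose $j_0$ with $\theta^*_{j_0}\le ct/2$, and apply Proposition \ref{prop:main} in a large ball, with $Ct$ in place of $t$. At each point the sum telescopes up to the first index where $\theta_j>ct$. Letting $J\to\infty$, Fatou's lemma gives $ct\,\nu(\R^n)/2\le C\log t\,\M(\partial T)$. This proves \eqref{eq:weak}. In particular
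\begin{equation}\label{eq:null}
\Hm^d(E_\infty)=0,\qquad\text{and so}\qquad\|\partial T\|(E_\infty)=0.
\end{equation}

We turn to the existence of the limit. By \eqref{eq:monoT}, the function
\[
\sigma\longmapsto\Theta(x,\sigma)-\frac1{m\alpha_m}\int\frac{(y-x)\cdot dF(y)}{\max(|y-x|,\sigma)^m}
\]
is nondecreasing. The integral is an average of truncated Riesz transforms of the components of $F$, at radii smaller than $\sigma$. By Theorem \ref{thm:CZ}, the density therefore exists $\Hm^d$ almost everywhere on the rectifiable set that carries $\partial T$.

At $\Hm^d$ almost every other point, $\|\partial T\|(B(x,r))=o(r^d)$. Suppose the density fails to exist on a set of such points of positive $\Hm^d$ measure. Then there are $a<b$, $t\ge2$ and a measure $\nu\ne0$ as in \ref{M3}, supported in these points, such that on $\spt\nu$
\[
\liminf_{r\to0}\Theta(x,r)<a,\qquad\limsup_{r\to0}\Theta(x,r)>b,\qquad\sup_r\Theta(x,r)\le t.
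\]
By \eqref{eq:monoT}, $\limsup_{j\to\infty}\theta_j>b$ on $\spt\nu$. Fix $a'\in(a,b)$ and $\kappa\in(0,1/2)$ with $(1-\kappa)^{-m}a<a'$. Fix a point $x\in\spt\nu$ where \ref{M1} holds for $\lambda=\nu$ and $\gamma=\|\partial T\|$.

Take a small $r$ with $\Theta(x,r)<a$. Let $R$ be the first of the radii $3^{-i}\kappa r$, $i\ge0$, with $\nu(B(x,3R))\le3^{n+1}\nu(B(x,R))$. It exists by \ref{M1}. Let $j_0$ be the least index with $100r_{j_0}\le R$. Along the radii that precede $R$, the ratio $\nu(B(x,\rho))/\rho^d$ decays geometrically. Hence
\[
\int_{r_{j_0}/2}^{r}\nu(B(x,\rho+R))\,\frac{d\rho}{\rho^m}\le C(\kappa),
\]
and the same integral for $\|\partial T\|$ tends to zero with $r$. On $B(x,R)$ we have $\Theta(\cdot,(1-\kappa)r)\le(1-\kappa)^{-m}a$. So \eqref{eq:monoT} gives $\theta_{j_0}\le a'$ on $B(x,R)$ when $r$ is small.

Apply Proposition \ref{prop:main} to the restrictions of $\nu$ to $B(x,R)\cap\{\max_{j_0\le i\le j}\theta_i\le b\}$, and let $J\to\infty$. We get
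\[
(b-a')\,\nu(B(x,R))\le C\log t\,\|\partial T\|(B(x,3R))=o\big(\nu(B(x,R))\big),
\]
which is a contradiction.\qed

\subsection{Cutting out the points of infinite density}
In the next proof we measure the growth of the logarithm of the density. The gain is then $\log t$, which matches the loss in Proposition \ref{prop:main}.

\begin{Proposition}\label{prop:ac}
Let $\lambda$ be a finite Borel measure and $N$ a Borel set with $\Hm^d(N)=0$. Suppose that
\begin{equation}\label{eq:growth}
\lambda(B(x,r))=O\big(r^dM_r(x)\big)\qquad\text{as }r\to0
\end{equation}
for $\lambda$ almost every $x\in N$. Then $\lambda(N)=0$.
\end{Proposition}

\begin{proof}
By \ref{M2}, $\lambda(N\setminus E_\infty)=0$. After restricting $\lambda$ and multiplying it by a constant, it suffices to show that $\lambda=0$ if $\lambda$ is carried by a compact set $K\subset E_\infty$ and $\lambda(B(x,r))\le r^dM_r(x)$ for $x\in K$, $r\le1$.

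Let $B=B(x_0,R)$ with $R\le1$. Fix $j_0$ with $100r_{j_0}\le R$, and let $t\ge2+\sup\theta^*_{j_0}$. For small $c$, the measures
\[
\nu_j=\frac c{\theta_j^*}\,\lambda\res\big(B\cap\{\theta_j^*\le t\}\big)
\]
decrease with $j$ and satisfy \eqref{eq:hyp}, with $Ct$ in place of $t$. The functions $\Phi_j=\log\theta_j^*+\theta_j/\theta_j^*$ satisfy
\[
\Phi_{j+1}-\Phi_j\le(\theta_{j+1}-\theta_j)/\theta_j^*.
\]
Indeed, equality holds where $\theta^*_{j+1}=\theta_j^*$. Elsewhere $\theta^*_{j+1}=\theta_{j+1}$, and the inequality reduces to $1+\log u\le u$.

At every point of $K$, $\theta_j^*$ eventually exceeds $t$. Apply Proposition \ref{prop:main} and let $J\to\infty$. Fatou's lemma gives
\[
\int_B\big(\log t-\log\theta^*_{j_0}-1\big)\,d\lambda\le C\log t\,\|\partial T\|(B(x_0,3R)).
\]
Divide by $\log t$ and let $t\to\infty$ to get $\lambda(B(x_0,R))\le C\|\partial T\|(B(x_0,3R))$. Covering $K$ by balls of radius $R$ with $R$-separated centres, we find $\lambda(K)\le C\|\partial T\|(B(K,3R))$. By \eqref{eq:null}, this tends to zero with $R$.
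\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Let $K$ be compact with $\Hm^d(K)=0$, and let $\delta>0$. To a dyadic cube $Q$ with side $\ell$ and centre $x$, assign the weight $w(Q)=\ell^dM_\ell(x)$. Consider the infimum of $\sum w(Q)$ over the finite covers of $K$ by dyadic cubes that meet $K$ and have side at most $\delta$. If it were positive, the proof of Frostman's lemma \cite[Theorem 8.8]{Ma}, with these weights, would produce a nonzero measure on $K$ satisfying \eqref{eq:growth}. By Proposition \ref{prop:ac}, the infimum is zero.

Take such a cover with $\sum w(Q)<\delta$. Let $\psi$ be the maximum of standard cutoff functions of its cubes. Then $\psi=1$ on $K$, $\spt\psi\subset B(K,C\delta)$ and $\int|\nabla^T\psi|\,d\mu\le C\delta$. By slicing, some set $U=\{\psi>s\}$ with $0<s<1$ satisfies
\[
\M(T\res U)+\M(\partial(T\res U))\le C\delta+(\mu+\|\partial T\|)(B(K,C\delta)).
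\]
The right hand side tends to zero with $\delta$.
\end{proof}

\section{The generalized Stokes' Theorem}\label{sec:stokes}

Let $\omega$ be as in Theorem \ref{thm:A}. In this section constants may depend on $\omega$.

Almost every point for $\mu+\|\partial T\|$ belongs to $\set_m\|T\|$. For $\mu$ this is standard. At $\|\partial T\|$ almost every $x$, the current $\partial T$ has a nonzero flat tangent, and testing it with a rescaled smooth form gives $\mu(B(x,r))\ge cr^m$ for small $r$. In particular $\omega$ is measurable for both measures.

Since $\omega$ is bounded, the set where it is pointwise Lipschitz is the union of the closed sets
\[
P_k=\{x\in\spt T:\ |\omega(y)-\omega(x)|\le k|y-x|\text{ for all }y\in\spt T\}.
\]
They cover $\mu$ almost all of $\spt T$. Let $\omega_k$ be a Lipschitz extension of $\omega|_{P_k}$ to $\R^n$, and put $f_k=\langle d\omega_k,\vec T\rangle$. The function $f=\langle d\omega,\vec T\rangle$ equals $f_k$ almost everywhere on $P_k$. For a Lipschitz function $\varphi$ define
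\[
\Lambda(\varphi)=\int\varphi\,\langle\omega,\overrightarrow{\partial T}\rangle\,d\|\partial T\|-\int\langle d\varphi\wedge\omega,\vec T\rangle\,d\mu-\int\varphi f\,d\mu.
\]
We must show that $\Lambda(1)=0$. Let $\Lambda^*(x,r)$ be the supremum of $|\Lambda(\varphi)|$ over the $1/r$-Lipschitz functions supported in $B(x,r)$.

\begin{Lemma}\label{lem:measure}
If $\Lambda(1)\ne0$, there are a nonzero finite measure $\lambda$ on $\spt T$ and a constant $A\ge2$ such that $\lambda(B(x,r))\le C\Lambda^*(x,Ar)$ for all $x$ and all $r\le1$.
\end{Lemma}

\begin{proof}
For $j\ge0$ and $a\in2^{-j}\Z^n$, let $\varphi_{j,a}(x)=\prod_i(1-2^j|x_i-a_i|)^+$. For each $j$ these functions form a partition of unity. Moreover $\varphi_{j,a}=\sum_bc_{ab}\varphi_{j+1,b}$ with $c_{ab}=\varphi_{j,a}(b)$, so $c_{ab}\ge0$ and $\sum_ac_{ab}=1$. Put $\Lambda_{j,a}=\Lambda(\varphi_{j,a})$. Changing the sign of $\omega$ if necessary, we can find $a_0$ with $\Lambda_{0,a_0}>0$.

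Place the mass $\Lambda_{0,a_0}$ at $a_0$. At step $j$, distribute the mass located at $a$ among the points $b$ in proportion to $c_{ab}\Lambda_{j+1,b}^+$. These numbers add up to at least $\Lambda_{j,a}$. So if the mass at $a$ is at most $\Lambda_{j,a}^+$, then at most $c_{ab}\Lambda^+_{j+1,b}$ moves from $a$ to $b$. By induction, the mass at $a$ after $j$ steps is always at most $\Lambda_{j,a}^+$.

After step $j$, mass travels a total distance of at most $C2^{-j}$. The distributions therefore converge to a nonzero measure $\lambda$. For $2^{-j}$ comparable to $r$, $\lambda(B(x,r))$ is at most the sum of $\Lambda^+_{j,a}$ over the boundedly many $a\in B(x,Cr)$. This gives the stated bound, which also shows that $\lambda$ is carried by $\spt T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Suppose $\Lambda(1)\ne0$, and let $\lambda$ be given by Lemma \ref{lem:measure}. We divide $\spt T$ into four parts and show that each is $\lambda$ null. Write $B_r=B(x,r)$.

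\emph{Points where $\omega$ is pointwise Lipschitz.} Stokes' Theorem holds for the Lipschitz form $\varphi\omega_k$. So we may replace $\omega$ and $f$ by $\omega-\omega_k$ and $f-f_k$ in the definition of $\Lambda$. On $\spt T$ we have $|\omega-\omega_k|\le Ck\dist(\cdot,P_k)$. For $x\in P_k$ and $r\le1$ it follows that
\[
\Lambda^*(x,r)\le Ck\,\gamma_k(B_r),\qquad\gamma_k=\big(\mu+\|\partial T\|+|f-f_k|\mu\big)\res(\R^n\setminus P_k).
\]
By \ref{M1}, $\lambda(B_r)=o(\lambda(B_{Ar}))$ for $\lambda$ almost every $x\in P_k$. At such points $\lambda(B_r)$ decays faster than any power of $r$. By \ref{M1} again, $\lambda(P_k)=0$.

Let $N=\spt T\setminus\bigcup_kP_k$, so that $\mu(N)=0$. Since $\omega$ is bounded,
\[
\Lambda^*(x,r)\le C\Big(\frac{\mu(B_r)}r+\|\partial T\|(B_r)+\int_{B_r}|f|\,d\mu\Big).
\]
If $N'\subset N$ is a Borel set with $\|\partial T\|(N')=0$, then \ref{M1} gives
\begin{equation}\label{eq:rec}
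\lambda(B_r)\le C\mu(B_{Ar})/r+o(\lambda(B_{Ar}))\qquad\text{for $\lambda$ almost every }x\in N'.
\end{equation}

\emph{Points of density zero.} Let $N_0=N\setminus\set_m\|T\|$. We saw that $\|\partial T\|(N_0)=0$. The restrictions of $T$ to almost all balls centred at $x$ are mass minimizing. So the isoperimetric inequality gives
\[
\mu(B_r)^{d/m}\le C\big(\mu(B_{2r})/r+\|\partial T\|(B_{2r})\big).
\]
For $x\in N_0$, multiply this by $\mu(B_r)^{1/m}/r=o(1)$. By \ref{M1}, for $\lambda$ almost every $x\in N_0$,
\[
\mu(B_r)/r=o\big(\mu(B_{2r})/r+\lambda(B_{2r})\big).
\]
Together with \eqref{eq:rec}, this shows that $\Psi(r)=\lambda(B_r)+\mu(B_{Ar})/r$ satisfies $\Psi(r)=o(\Psi(2Ar))$. Again $\lambda(B_r)$ decays faster than any power of $r$, and so $\lambda(N_0)=0$.

\emph{The exceptional null set.} Let $N_1$ consist of the points of $N\setminus N_0$ that belong to $E_\infty$, or at which $\omega$ is discontinuous, or at which $\|\partial T\|$ has infinite upper $d$ dimensional density. By hypothesis (i) and \eqref{eq:null}, $\Hm^d(N_1)=0$. So \eqref{eq:rec} applies to $N_1$. With $g(r)=\lambda(B_r)/r^d$, it gives
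\[
g(r)\le CM_r(x)+\tfrac12g(Ar)\qquad\text{for small }r.
\]
Since $M_r(x)$ is positive and nonincreasing in $r$, iteration yields \eqref{eq:growth}. Proposition \ref{prop:ac} shows that $\lambda(N_1)=0$.

\emph{The remaining points.} By hypothesis (ii), the set $N_2=N\setminus(N_0\cup N_1)$ is $\Hm^d$ $\sigma$-finite. For $x\in N_2$, subtract the constant form $\omega(x)$ from $\omega$; this does not change $\Lambda$. Since $\omega$ is continuous at $x$ and both upper densities are finite there,
\[
\Lambda^*(x,r)\le o(r^d)+\int_{B_r}|f|\,d\mu.
\]
By \ref{M1}, $g(r)\le o(1)+g(Ar)/2$ for $\lambda$ almost every $x\in N_2$. Thus $g(r)\to0$, and \ref{M2} gives $\lambda(N_2)=0$.

We have shown that $\lambda=0$, contrary to Lemma \ref{lem:measure}. Hence $\Lambda(1)=0$, which is \eqref{eq:stokes}.
\end{proof}

\end{document}
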